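\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\N{\mathbb{N}}
\def\G{\mathcal{G}}
\def\F{\mathcal{F}}
\def\1{\mathbf{1}}

\begin{document}

\title{A short proof of Extensive Condensation in Preferential Attachment with Choice by fitness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Freeman and Jordan proved that extensive condensation occurs in a preferential attachment graph where each new vertex joins the fittest member of a degree-weighted sample. We give a short proof of their theorem, under the same hypotheses. Two linear recursions, run forwards in time, replace their dual process and its fluid limit.

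The proof also gives a stronger conclusion: the largest degree is of linear order with probability arbitrarily close to one.
\end{abstract}

\section{Introduction}

In preferential attachment, a graph is grown one vertex at a time, and each arrival selects a neighbour with probability proportional to degree. The rule favours old vertices, but even the oldest holds only a vanishing share of the edges. A detailed account is given in Chapter 8 of \cite{Hofstad}.

\cite{BB} multiplied the degree of each vertex by a random fitness. In their model a positive share of the edges may accumulate on vertices of nearly maximal fitness, which is called condensation. Condensation is called extensive if a positive share is held by one vertex. \cite{DMM} showed that, for regularly varying fitness distributions, the Bianconi--Barab\'asi condensate is not extensive.

Another way to strengthen the competition is to let each arrival sample several candidates. \cite{MP} attached it to the candidate of largest degree, and found that with three or more candidates one vertex eventually keeps a positive share of the edges for ever. \cite{FJ} attached it to the fittest candidate, and named the model Preferential Attachment with Choice by fitness (PAC). Their main theorem is that PAC has extensive condensation when the number of candidates has finite variance and mean greater than two. They also showed that the share of each fixed vertex tends to zero, so the theorem cannot be proved by following a fixed vertex.

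\medskip

In this article we give an elementary proof of that theorem. We follow the total degree $T$ of the vertices whose fitness exceeds a high threshold. The growth of $T$ is non-linear, but $1/(T-1)$ satisfies a \textit{linear} drift inequality, which holds all the way from $T=2$ until $T$ is comparable to the size of the graph. A first moment bound then shows that a bounded number of vertices carry a linear part of $T$, and so one of them has linear degree.

\subsection{Condensation in random graphs}

Let $\G_n=(\mathcal{V}_n,\mathcal{E}_n)$ be a growing sequence of graphs whose vertices have fitnesses $F_v\in[0,1]$, and write $\deg_n(v)$ for the degree of $v$ in $\G_n$. For $\epsilon>0$ let
$$
\ell_n(\epsilon)=\frac{1}{2|\mathcal{E}_n|}\max_{v\in\mathcal{V}_n}\,\deg_n(v)\1_{\{F_v\geq 1-\epsilon\}}.
$$
We use the definition of \cite{FJ}.

\begin{defn}
Extensive condensation occurs (at fitness $1$) if
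$$\lim_{\epsilon\to0}\,\liminf_{n\to\infty}\,\E[\ell_n(\epsilon)]>0.$$
\end{defn}

Condensation itself can usually be read off from the limit of the degree-weighted fitness distribution. This limit was found by \cite{BCDR} for the Bianconi--Barab\'asi model, using P\'olya urns, and by \cite{FJ} for PAC, using a Galton--Watson coupling and stochastic approximation. \cite{HJY} treated general rank-based choice rules, by applying stochastic approximation to the total degree on one side of a fixed threshold. We use the same quantity, with a threshold that depends on $n$. Fixed thresholds do not reveal how many vertices share the condensate.

To our knowledge, the only earlier proof of extensive condensation in PAC is that of \citet[Section 5]{FJ}. It explores the potential ancestors of a half-edge backwards in time, as a branching-coalescing system. The branching phase is controlled by first and second moment estimates. The coalescing phase is controlled by weak convergence, after a time change, to a logistic differential equation.

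We use none of the results of that article, but we owe to it the underlying picture. In particular, the exponent $\beta$ in \eqref{eq:zeta} is theirs, as is the idea of weighing the fittest vertices born around time $n^\beta$ against later competitors. Our Proposition \ref{prop:late} is a forwards-in-time counterpart of their Proposition 5.3, and is proved by the standard computation of expected degrees.

The use of reciprocals also has precedents. It is the classical way to linearise the logistic equation. The function $1/(T-1)$ is the rising factorial of order $-1$, and rising factorials give the degree martingales of \cite{Mori}. In choice models, supermartingales built from the exponential of a reciprocal degree have been used to treat the critical case; see for example \cite{Malyshkin}. Our contribution is to observe that one reciprocal estimate, applied above a moving threshold, makes the dual process and its scaling limit unnecessary.

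\section{Results on Preferential Attachment with Choice by fitness}

Let $F$ be an absolutely continuous random variable on $[0,1]$ with essential supremum $1$, and let $R$ be a random variable on $\N=\{1,2,\ldots\}$. Let $(F_j)_{j\geq0}$ and $(R_j)_{j\geq1}$ be independent sequences of i.i.d.~copies of $F$ and $R$.

\begin{defn}
The graph $\G_0$ consists of a vertex $v_0$, with fitness $F_0$, and a self-loop. For $j\geq1$, the graph $\G_j$ is obtained from $\G_{j-1}$ in two steps.
\begin{enumerate}
\item Draw $R_j$ candidates from $\G_{j-1}$, independently and with replacement. Each is equal to $v$ with probability $\deg_{j-1}(v)/(2j)$.
\item Add a vertex $v_j$, with fitness $F_j$, and one edge from $v_j$ to the fittest candidate.
\end{enumerate}
\end{defn}

Thus $\G_n$ has $n+1$ vertices and $n+1$ edges. When $2<\E[R]<\infty$ we write
\begin{equation}\label{eq:zeta}
\zeta=\frac{\E[R]}{2}\in(1,\infty),\qquad\qquad \beta=1-\frac1\zeta\in(0,1).
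\end{equation}
The first assertion of our main result is Theorem 2.6 of \cite{FJ}, and the second strengthens it.

\begin{theorem}\label{thm:main}
If $\E[R]>2$ and $\E[R^2]<\infty$ then extensive condensation occurs. Moreover, for every $\eta>0$ there exists $\gamma>0$ such that, for all $\epsilon>0$,
\begin{equation}\label{eq:main}
\liminf_{n\to\infty}\P[\ell_n(\epsilon)\geq\gamma]\geq1-\eta.
\end{equation}
\end{theorem}

The proof in \cite{FJ} also identifies a vertex of linear expected degree, namely the fittest one present at time $Cn^\beta$, for a sufficiently large constant $C$. This is not needed for Theorem \ref{thm:main}, but our estimates recover it, for every $C>0$.

\begin{theorem}\label{thm:fittest}
Assume that $\E[R]>2$ and $\E[R^2]<\infty$. Let $C>0$, and let $u_n$ be the fittest of the vertices $v_j$ with $j\leq Cn^\beta$. Then $\liminf_{n\to\infty}\frac1n\E[\deg_n(u_n)]>0$.
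\end{theorem}

These theorems are proved in Sections \ref{sec:main} and \ref{sec:fittest}. In Section \ref{sec:affine} we extend Theorem \ref{thm:main} to affine preferential attachment.

\subsection{Outline of proofs}

Call a vertex good if its fitness exceeds a threshold, chosen so that a bounded number of good vertices are expected by time $k\approx n^\beta$. A good candidate beats every candidate that is not good. Hence we can follow the total degree $T$ of the good vertices without knowing how they compete with each other. Informally, at time $t$ it grows at rate at least $\zeta T/t-cT^2/t^2$, for a constant $c$, so $W=1/T$ satisfies
$$\frac{dW}{dt}\leq-\frac{\zeta}{t}W+\frac{c}{t^2}.$$
At time $n$, therefore, $W$ is at most of order $(k/n)^\zeta+1/n$, which is of order $1/n$. Proposition \ref{prop:total} is the rigorous form of this calculation.

On the other hand, $v_j$ has expected degree at most $(n/j)^\zeta$ at time $n$, whatever its fitness. This is summable in $j$, so for large $K$ the good vertices born after time $Kk$ contribute only a small multiple of $n$. The rest of $T$ belongs to the boundedly many good vertices born before time $Kk$, which gives Theorem \ref{thm:main}. For Theorem \ref{thm:fittest} we use the same estimates on an event where there is just one early good vertex.

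\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

In Sections \ref{sec:main} and \ref{sec:fittest} we assume that $\E[R]>2$ and $\E[R^2]<\infty$, and we set $A=\E[R^2]/(\zeta-1)$. Let $\F_j$ be the $\sigma$-field generated by $\G_0,\ldots,\G_j$ and $F_0,\ldots,F_j$.

Given $q\in(0,1)$, choose $a$ such that $\P[F>a]=q$, and say that $v_j$ is \textit{good} if $F_j>a$. Define
$$
T_n=\sum_{j=0}^n\deg_n(v_j)\1_{\{F_j>a\}},\qquad\qquad
L_{m,n}=\sum_{j=m}^n\deg_n(v_j)\1_{\{F_j>a\}}.
$$
In words, $T_n$ is the total degree of the good vertices of $\G_n$, and $L_{m,n}$ is the part due to those born at time $m$ or later. We need one estimate for each.

\begin{prop}\label{prop:total}
Let $\zeta<k\leq n$. On the event $\{T_{k-1}\geq2\}$,
$$\E\left[\frac1{T_n}\,\Big|\,\F_{k-1}\right]\leq\left(\frac kn\right)^\zeta+\frac An.$$
\end{prop}

\begin{prop}\label{prop:late}
Let $1\leq m\leq n$. Then
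$$\E[L_{m,n}\mid\F_{m-1}]\leq\frac{qm}{\beta}\left(\frac nm\right)^\zeta.$$
\end{prop}

We deduce the theorem first, and prove the two propositions in Sections \ref{sec:total} and \ref{sec:late}.

\begin{proof}[Proof of Theorem \ref{thm:main}, subject to Propositions \ref{prop:total} and \ref{prop:late}]
Let $\eta>0$. It suffices to prove \eqref{eq:main} with $4\eta$ in place of $\eta$. Set $\delta=\eta/(2^\zeta+A)$. Choose $\lambda>0$, and then $K\in\N$, so large that
$$(1+\lambda)e^{-\lambda}<\eta,\qquad\qquad \frac{\lambda K^{1-\zeta}}{\beta}\leq\frac{\eta\delta}{2}.$$
Take $k=\lceil n^\beta\rceil$ and $q=\lambda/k$. Since $(1-\beta)\zeta=1$, we have $1/n\leq(k/n)^\zeta\leq2^\zeta/n$. For all large $n$, each of the following four events has probability at most $\eta$.
\begin{enumerate}
\item \textit{$T_{k-1}<2$.} This requires that at most one of $v_0,\ldots,v_{k-1}$ is good, the probability of which tends to $(1+\lambda)e^{-\lambda}$.
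\item \textit{$T_{k-1}\geq2$ and $T_n<\delta n$.} By Proposition \ref{prop:total} and Markov's inequality, this has probability at most $\delta(2^\zeta+A)=\eta$.
\item \textit{$L_{Kk,n}>\delta n/2$.} Proposition \ref{prop:late} gives $\E[L_{Kk,n}]\leq\lambda K^{1-\zeta}n/\beta\leq\eta\delta n/2$, and we apply Markov's inequality.
\item \textit{More than $K\lambda/\eta$ of $v_0,\ldots,v_{Kk-1}$ are good.} The expected number is $K\lambda$, and we apply Markov's inequality once more.
\end{enumerate}
With probability at least $1-4\eta$, none of these events occurs. There are then at most $K\lambda/\eta$ good vertices among $v_0,\ldots,v_{Kk-1}$, and their total degree is $T_n-L_{Kk,n}\geq\delta n/2$. Hence one of them has degree at least $\eta\delta n/(2K\lambda)$.

Let $\epsilon>0$. Since $q\to0$ and $\P[F>1-\epsilon]>0$, for large $n$ every good vertex has fitness above $1-\epsilon$. As $2|\mathcal{E}_n|\leq4n$, we obtain
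$$\liminf_{n\to\infty}\P[\ell_n(\epsilon)\geq\gamma]\geq1-4\eta,\qquad\text{where }\gamma=\frac{\eta\delta}{8K\lambda}.$$
The constant $\gamma$ does not depend on $\epsilon$, so the second assertion is proved. Taking $\eta=\frac18$ gives $\liminf_n\E[\ell_n(\epsilon)]\geq\gamma/2$ for all $\epsilon>0$, which is extensive condensation.
\end{proof}

\subsection{The total degree of the good vertices}
\label{sec:total}

\begin{proof}[Proof of Proposition \ref{prop:total}]
We work on the event $\{T_{k-1}\geq2\}$. Since $(T_j)$ is non-decreasing, $W_j=1/(T_j-1)$ lies in $(0,1]$ for all $j\geq k-1$.

Let $j\geq k$ and write $T=T_{j-1}$. Given $\F_{j-1}$, each candidate drawn by $v_j$ is good with probability $y=T/(2j)$, and $v_j$ attaches to a good vertex precisely when some candidate is good. Using $1-(1-y)^r\geq ry-\frac12r^2y^2$ for $r\in\N$, together with $y\leq T/j$, the conditional probability $p$ of such an attachment satisfies
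\begin{equation}\label{eq:p}
p\geq\frac{\zeta T}{j}-\frac{\E[R^2]\,T^2}{2j^2}.
\end{equation}
If it happens then $W_j\leq1/T$, and otherwise $W_j\leq1/(T-1)$. Therefore
\begin{equation}\label{eq:drift}
\E[W_j\mid\F_{j-1}]\leq\frac1{T-1}-\frac{p}{T(T-1)}\leq\left(1-\frac\zeta j\right)W_{j-1}+\frac{\E[R^2]}{j^2},
\end{equation}
where the second inequality uses \eqref{eq:p} and $T/(T-1)\leq2$. By the definition of $A$,
$$\frac Aj=\left(1-\frac\zeta j\right)\frac{A}{j-1}+\frac{\E[R^2]}{j(j-1)}.$$
Subtracting this identity from \eqref{eq:drift} gives
$$\E\left[W_j-\frac Aj\,\Big|\,\F_{j-1}\right]\leq\left(1-\frac\zeta j\right)\left(W_{j-1}-\frac A{j-1}\right).$$
The factors $1-\zeta/j$ are positive because $k>\zeta$, so we may iterate. Since $W_{k-1}\leq1$,
$$\E[W_n\mid\F_{k-1}]-\frac An\leq\prod_{j=k}^n\left(1-\frac\zeta j\right)\leq\exp\Bigg(-\zeta\sum_{j=k}^n\frac1j\Bigg)\leq\left(\frac kn\right)^\zeta.$$
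The result follows because $1/T_n\leq W_n$.
\end{proof}

\subsection{The degrees of late vertices}
\label{sec:late}

\begin{proof}[Proof of Proposition \ref{prop:late}]
Let $1\leq j<i$. The vertex $v_i$ can attach to $v_j$ only if it draws $v_j$ as a candidate. By a union bound, given $\F_{i-1}$ this has probability at most $\zeta\deg_{i-1}(v_j)/i$. Hence $\E[\deg_i(v_j)\mid\F_{i-1}]\leq(1+\zeta/i)\deg_{i-1}(v_j)$. Since $\deg_j(v_j)=1$, for $j\leq n$ we obtain
$$\E[\deg_n(v_j)\mid\F_j]\leq\prod_{i=j+1}^n\left(1+\frac\zeta i\right)\leq\exp\Bigg(\zeta\sum_{i=j+1}^n\frac1i\Bigg)\leq\left(\frac nj\right)^\zeta.$$
For $j\geq m$, the event that $v_j$ is good lies in $\F_j$, is independent of $\F_{m-1}$, and has probability $q$. Summing over $j$ and comparing with an integral,
\[
\E[L_{m,n}\mid\F_{m-1}]\leq q\sum_{j=m}^\infty\left(\frac nj\right)^\zeta\leq q\left(\frac nm\right)^\zeta\left(1+\frac m{\zeta-1}\right)\leq\frac{qm}\beta\left(\frac nm\right)^\zeta.\qedhere
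\]
\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\begin{remark}
Any finite initial graph with $e\geq1$ edges may be used. Start the clock at time $e-1$, so that $\G_n$ still has $n+1$ edges, and include the good initial vertices in $T_n$. The two propositions then hold for $k,m\geq e$. The number of vertices at each time changes only by a constant, which alters the probability bounds for events 1 and 4 by $o(1)$.
\end{remark}

\section{Proof of Theorem \ref{thm:fittest}}
\label{sec:fittest}

Let $k=\lfloor Cn^\beta\rfloor+1$, so that $u_n$ is the fittest of $v_0,\ldots,v_{k-1}$. For large $n$ we have $C^\zeta/n\leq(k/n)^\zeta\leq(2C)^\zeta/n$. This time we set
$$\delta=\frac1{(2C)^\zeta+A},\qquad\qquad\lambda=\frac{\delta\beta C^\zeta}2,\qquad\qquad q=\frac\lambda k.$$
Let $E_n\in\F_{k-1}$ be the event that exactly one vertex of $\G_{k-1}$ is good and that its degree in $\G_{k-1}$ is at least $2$. On $E_n$ this vertex is $u_n$, so $\deg_n(u_n)=T_n-L_{k,n}$. We apply Proposition \ref{prop:total} and Jensen's inequality to the first term, and Proposition \ref{prop:late} to the second. This shows that, on $E_n$,
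$$\E[\deg_n(u_n)\mid\F_{k-1}]\geq\delta n-\frac{\lambda n}{\beta C^\zeta}=\frac{\delta n}2.$$

It remains to bound $\P[E_n]$ from below. With probability tending to $\frac12\lambda e^{-\lambda}$, exactly one of $v_0,\ldots,v_{k-1}$ is good and its index is less than $k/2$. Condition on fitnesses $F_0,\ldots,F_{k-1}$ for which this holds. At each of the $\lfloor k/2\rfloor$ steps $j\in[k/2,k)$, the first candidate is the good vertex with probability at least $1/(2k)$, whatever happened earlier. If this occurs even once then $E_n$ holds. Hence
$$\liminf_{n\to\infty}\P[E_n]\geq\tfrac12\lambda e^{-\lambda}\big(1-e^{-1/4}\big)>0,$$
and the theorem follows. \qed

\section{Affine preferential attachment}
\label{sec:affine}

Suppose now that candidates are drawn with probability proportional to the weight $\alpha+\deg(v)$, where $\alpha>-1$. The condition for condensation becomes $\E[R]>2+\alpha$; see \citet[Section 6]{FJ} and, for constant $R$, \cite{HJY}. Our argument shows that this condensation is also extensive.

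\begin{theorem}
In the affine model, both conclusions of Theorem \ref{thm:main} hold whenever $\E[R]>2+\alpha$ and $\E[R^2]<\infty$.
\end{theorem}

\begin{proof}
Put $\zeta=\E[R]/(2+\alpha)$, and define $\beta$ and $A$ from $\zeta$ as before. Replace degrees by weights in $T_n$ and $L_{m,n}$. The total weight of $\G_{j-1}$ is $(2+\alpha)j$, so now $y=T/((2+\alpha)j)\leq T/j$. Thus \eqref{eq:p} is unchanged, and so is the rest of the proof of Proposition \ref{prop:total}. New vertices have weight $1+\alpha$, so the bound in Proposition \ref{prop:late} is multiplied by $1+\alpha$.

In the proof of Theorem \ref{thm:main}, choose $\lambda$ so that a Poisson variable of mean $\lambda$ is smaller than $2/(1+\alpha)$ with probability less than $\eta$. Then choose $K$ so that $(1+\alpha)\lambda K^{1-\zeta}/\beta\leq\eta\delta/2$. For large $n$, each of the four events again has probability at most $\eta$. If none occurs then some good vertex has degree at least $\eta\delta n/(2K\lambda)-\alpha$, and both conclusions follow with $\gamma$ halved.
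\end{proof}

\end{document}
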